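\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\rn}{\rr^N}
\newcommand{\A}{\mathbf{A}}
\newcommand{\z}{\zeta}
\newcommand{\eps}{\epsilon}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\osc}{\operatornamewithlimits{osc}}
\newcommand{\capp}{\operatorname{cap}_p}

\begin{document}
\title{An Elementary Proof of the Boundary Estimate for Degenerate Parabolic
Diffusion Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gianazza and Liao estimated the oscillation of solutions to degenerate parabolic
equations of $p$-laplacian type, near the lateral boundary of a cylinder, by means
of a Wiener integral. We give a short proof of their estimate, starting from the
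Sobolev and Poincar\'e inequalities. An induction on truncation levels replaces the
weak Harnack and reverse H\"older inequalities. Two examples show that the printed
statement needs two small corrections, which are included here.
\end{abstract}

\section{Introduction}\label{S:intro}
Given an open set $E\subset\rn$ and $T>0$, write $E_T=E\times(0,T]$ and
$S_T=\partial E\times(0,T]$. Nothing is assumed about $\partial E$. We study the
problem
\begin{equation}\label{Eq:pb}
u_t-\dvg\A(x,t,u,Du)=0\quad\text{in }E_T,\qquad u=g\quad\text{on }S_T,
\end{equation}
under the following hypotheses.
\begin{itemize}
\item {\bf (H1)}: $p>2$, the field $\A:E_T\times\rr^{N+1}\to\rn$ is measurable, and
there are $C_o,C_1>0$ such that, for a.e. $(x,t)$ and all $(u,\xi)$,
\begin{equation}\label{Eq:struct}
\A(x,t,u,\xi)\cdot\xi\ge C_o|\xi|^p,\qquad |\A(x,t,u,\xi)|\le C_1|\xi|^{p-1};
\end{equation}
\item {\bf (H2)}: $g\in L^p(0,T;W^{1,p}(E))\cap C(\overline{E_T})$.
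\end{itemize}
The numbers $\{p,N,C_o,C_1\}$ are called the data. By a weak solution to
\eqref{Eq:pb} we mean a function $u\in C(0,T;L^2(E))\cap L^p(0,T;W^{1,p}(E))$ such
that $(u-g)(\cdot,t)\in W^{1,p}_o(E)$ for a.e. $t$, and
\[
\int_E u\varphi\,dx\bigg|_{t_1}^{t_2}
+\int_{t_1}^{t_2}\!\!\int_E\big[-u\varphi_t+\A(x,t,u,Du)\cdot D\varphi\big]\,dxdt=0
\]
whenever $0<t_1<t_2\le T$ and
$\varphi\in W^{1,2}(0,T;L^2(E))\cap L^p(0,T;W^{1,p}_o(E))$. The initial values play
no role. Suprema, oscillations and pointwise bounds for $u$ are understood up to
null sets.

Let $K_\rho(y)=y+(-\rho,\rho)^N$ and $K_\rho=K_\rho(0)$. For a compact subset $F$ of
an open set $\Omega$, let $\capp(F,\Omega)$ be the infimum of $\int|D\psi|^pdx$ over
all $\psi\in C^\infty_o(\Omega)$ with $\psi\ge1$ on $F$. Fix $(x_o,t_o)\in S_T$, and
measure the thickness of the complement of $E$ at $x_o$ by
\[
\delta(\rho)=\frac{\capp\big(\overline{K}_\rho(x_o)\setminus E,K_{\frac32\rho}(x_o)\big)}
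{\capp\big(\overline{K}_\rho(x_o),K_{\frac32\rho}(x_o)\big)}\in[0,1].
\]
By scaling, the denominator is a positive constant times $\rho^{N-p}$. One calls
$x_o$ a Wiener point if $\int_0^1[\delta(s)]^{\frac1{p-1}}\frac{ds}s=\infty$.

Take any $\gamma_*\ge1$. Let $R_o>0$ and $\eps\in(0,1)$ be such that the cylinder
\begin{equation}\label{Eq:QR}
Q_{R_o}=K_{2R_o}(x_o)\times
\big(t_o-3\gamma_*[\delta(R_o)]^{\frac{2-p}{p-1}}R_o^{p-\eps},t_o\big]
\end{equation}
lies in $\rn\times(0,T]$, and put
\[
\omega_o=\osc_{Q_{R_o}\cap E_T}u,\qquad
Q_\rho(\omega_o)=K_{2\rho}(x_o)\times[t_o-\omega_o^{2-p}\rho^p,t_o].
\]
The following is the theorem of Gianazza and Liao \cite[Theorem~1.1]{GL}.

\begin{theorem}\label{Thm:main}
Assume {\bf (H1)}--{\bf (H2)}, and fix $\kappa\in[\frac34,1)$. There are
$\gamma\in(0,1)$ and $\bar\gamma>0$, determined by the data and $\kappa$, such that
every weak solution to \eqref{Eq:pb} satisfies
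\begin{equation}\label{Eq:main}
\begin{aligned}
\osc_{Q_\rho(\omega_o)\cap Q_{R_o}\cap E_T}u\le{}&
\omega_o\exp\left\{-\gamma\int_\rho^{R_o}[\delta(s)]^{\frac1{p-1}}\frac{ds}s\right\}\\
&+\osc_{Q_{R_o}\cap S_T}g+\bar\gamma R_o^{\frac\eps{p-2}}
\end{aligned}
\end{equation}
for $0<\rho\le\kappa R_o$. For $\kappa R_o<\rho<R_o$, the same holds with the first
term on the right divided by $\kappa$.
\end{theorem}

\begin{remark}\label{Rmk:statement}
{\normalfont In \cite{GL} the estimate is printed with $\kappa=1$, and without the
intersection with $Q_{R_o}$ on the left. Both changes are forced: the statement is
false if either one is undone (Section~\ref{S:examples}). Neither affects the decay
as $\rho\to0$. The intersection is redundant for small $\rho$, and for all
$\rho<R_o$ in the non-trivial case $\omega_o\ge R_o^{\eps/(p-2)}$. Moreover, if
$K_{2R_o}$ is replaced by $K_{3R_o}$ in \eqref{Eq:QR}, then \eqref{Eq:main} holds
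as it stands for all $\rho\in(0,R_o)$, with constants depending on the data alone.
(The lemmas in \cite[Section~3]{GL} assume a bound on the cube $K_{16R_o}$.)}
\end{remark}

\begin{remark}
{\normalfont Unlike \cite{GL}, we do not need $x_o$ to be a Wiener point. The
special height of $Q_{R_o}$ is not needed either: estimate \eqref{Eq:general} below
holds on arbitrary cylinders. We do not track the constants as $p\to2$.}
\end{remark}

\subsection{Novelty and Significance}
Estimates like \eqref{Eq:main} go back to Maz'ya \cite{Mazya} and to Gariepy and
Ziemer \cite{GZ} for elliptic equations. Boundary continuity for parabolic
equations was studied in \cite{Ziemer} for $p=2$, and in \cite{Skrypnik} for $p>2$
with the help of the comparison principle. The singular counterpart of
Theorem~\ref{Thm:main} is in \cite{GLL}.

The proof in \cite{GL} bounds the capacity by a spatial average of a
super-solution, through energy estimates with negative powers and a reverse
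H\"older inequality. Kuusi's weak Harnack inequality \cite{Kuusi} turns this
average into a pointwise bound at an unknown time, and a decay estimate from
\cite{GSV} carries that bound to a known time. The divergence of the Wiener
integral is then used to select a nested sequence of intrinsic cylinders. The
deepest ingredient is the weak Harnack inequality, which itself rests on the
expansion of positivity, a covering argument and Moser's iteration. It is also used
in the extension to double-phase equations \cite{CHS}, and, for $p>2$, in the
sufficiency part of the recent Wiener criterion for the prototype equation in
non-cylindrical domains \cite{AP}.

The present proof uses none of these results. It has three steps.
\begin{enumerate}
\item When the level $k$ is doubled, the integral of $|D\min\{v,k\}|^{p-1}$, with
$v$ the normalized super-solution, increases only by a term carrying the factor
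$k^{-1/N}$. Summing over the levels shows that a large capacity forces $[v\ge1]$ to
have a definite measure (Lemma~\ref{Lm:measure}). This is the main new point, and
it produces the exponent $\frac1{p-1}$.
\item Since the domain is a cylinder, this information is available on \emph{every}
time interval of length $2$. A linear differential inequality and De Giorgi's lemma
then bound $v$ from below at all late times (Lemma~\ref{Lm:lower}).
\item At the $j$th scale we allow an additive error proportional to $\kappa^j$. The
waiting times then form a geometric series, and no scales have to be selected.
\end{enumerate}

Several devices are borrowed. Using $v$ as a competitor for the capacity, and
controlling its energy by the integral of $|Dv|^{p-1}$, is the strategy of
\cite{GZ,GL}. Estimating level sets by the energy of truncations is familiar from
equations with measure data \cite{BG}. The pairing of a logarithmic estimate with a
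weighted Poincar\'e inequality is Moser's \cite{Moser}. Lemma~\ref{Lm:DG} is
standard \cite[Chapter~III]{DB}, and is proved only for completeness. The third
step is a variant of the idea, in \cite{Skrypnik,GL}, of discarding the scales at
which the capacity falls below a geometric sequence.

Section~\ref{S:prelim} collects the standard material. The first two steps are
carried out in Section~\ref{S:aux}, and the third in Section~\ref{S:proof}.
Section~\ref{S:examples} contains the two examples and is not used in the proof.

\section{Preliminaries}\label{S:prelim}
From now on $x_o=0$, and $C$ stands for positive constants depending only on the
data and $\kappa$. A cutoff function is a Lipschitz function $\z:\rn\to[0,1]$ that
vanishes outside $K_2$. It never depends on time.

We use two classical inequalities for non-negative Sobolev functions on $K_r$, with
$1\le r\le2$ (see \cite[Chapter~I]{DB}). The Gagliardo--Nirenberg--Sobolev
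inequality, integrated over a time interval $I$, gives for $m=1,2$
\begin{equation}\label{Eq:Sob}
\iint_{K_r\times I}f^{p\frac{N+m}N}dxdt\le
C\iint_{K_r\times I}(f+|Df|)^p\,dxdt\,\Big(\sup_I\int_{K_r}f^m\,dx\Big)^{\frac pN}.
\end{equation}
The Poincar\'e inequality in $W^{1,1}(K_r)$ gives
\begin{equation}\label{Eq:Poin}
\big|[f=0]\cap K_r\big|\int_{K_r}f\,dx\le C\int_{K_r}|Df|\,dx.
\end{equation}

The following setting is kept until the end of Section~\ref{S:first}. Let
$Q=K_{2\rho}\times(t_*,t_o]$, with $\rho>0$ and $0\le t_*<t_o$. Take a level
$\ell\ge\sup_{Q\cap S_T}g$, and let $w=(u-\ell)_+$, extended by zero outside $E_T$.
Suppose that $w\le\mu$ in $Q$, for some $\mu>0$. For a parameter $\lambda>0$, set
\begin{equation}\label{Eq:v}
v(x,t)=\frac{\mu-w(\rho x,\,t_*+\lambda^{2-p}\rho^pt)}{\lambda},\qquad
M=\frac\mu\lambda,\qquad \Theta=\frac{t_o-t_*}{\lambda^{2-p}\rho^p}.
\end{equation}
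Thus $0\le v\le M$ in $K_2\times(0,\Theta)$. Finally, let
\[
a(\rho)=\sup_{\rho/2\le s\le\rho}[\delta(s)]^{\frac1{p-1}}\in[0,1].
\]
The change of variables in \eqref{Eq:v} preserves \eqref{Eq:struct} and the relative
capacities. Hence, in proving the next two lemmas we may take $\rho=\lambda=1$ and
$t_*=0$, so that $v=M-w$. For a cutoff function $\z$ and a.e. $t$, we then have
\begin{equation}\label{Eq:zero}
w(\cdot,t)\z\in W^{1,p}_o(E).
\end{equation}
Indeed, $0\le w\z\le(u-g)_+\z+(g-\ell)_+\z$ in $E$. Both terms on the right belong
to $W^{1,p}_o(E)$, the second because it is continuous on $\overline E$ and
vanishes on $\partial E$. In particular, $v(\cdot,t)\in W^{1,p}(K_2)$.

\begin{lemma}\label{Lm:energy}
Let $\phi$ be continuous, piecewise $C^1$ and non-increasing on $[0,M]$, with
$\phi(M)=0$, and let $\Phi'=\phi$. For every cutoff function $\z$, the integral
$\int\Phi(v)\z^pdx$ is absolutely continuous in $t\in(0,\Theta)$, and
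\begin{equation}\label{Eq:energy}
\begin{aligned}
\frac d{dt}\int\Phi(v)\z^p\,dx\ge{}& C_o\int|\phi'(v)||Dv|^p\z^p\,dx\\
&-pC_1\int\phi(v)|Dv|^{p-1}\z^{p-1}|D\z|\,dx.
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
The function $\phi(v)$ is a Lipschitz function of $u$, and
$0\le\phi(v)\le\|\phi'\|_\infty w$. By \eqref{Eq:zero},
$\phi(v)\z^p\in W^{1,p}_o(E)$ for a.e. $t$. The same reasoning applies when $u$ and
$g$ are replaced by their Steklov averages, so this test function is admissible. As
$\Phi(v)$ is constant outside $E$, it yields, in time-integrated form,
\[
\frac d{dt}\int\Phi(v)\z^p\,dx=\int_E\A(x,t,u,Du)\cdot D\big(\phi(v)\z^p\big)\,dx.
\]
The integrand on the right vanishes a.e. on $[u\le\ell]$, while $Dv=-Du$ on
$[u>\ell]$. Now apply \eqref{Eq:struct}.
\end{proof}

The choice $\Phi(z)=-\frac12(k-z)_+^2$, with $0<k\le M$, and Young's inequality give
the usual energy estimate
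\begin{equation}\label{Eq:Cacc}
\frac d{dt}\int(k-v)_+^2\z^p\,dx+C_o\int|D(k-v)_+|^p\z^p\,dx
\le C\int(k-v)_+^p|D\z|^p\,dx.
\end{equation}

\begin{lemma}\label{Lm:cap}
For a.e. $t\in(0,\Theta)$,
\[
M^p[a(\rho)]^{p-1}\le C\int_{K_{3/2}}(v+|Dv|)^p\,dx.
\]
\end{lemma}
\begin{proof}
Given $s\in[\frac12,1]$, take a cutoff function $\z\in C_o^\infty(K_{3s/2})$ with
$\z=1$ on $\overline K_s$ and $|D\z|\le C$. By \eqref{Eq:zero}, $w\z$ is the limit
in $W^{1,p}$ of functions $\psi_n\in C^\infty_o(E\cap K_{3s/2})$. The functions
$\z-\psi_n/M$ equal $1$ on $\overline K_s\setminus E$ and converge to $v\z/M$.
Hence $M^p\delta(s)\le C\int|D(v\z)|^pdx$.
\end{proof}

\begin{lemma}\label{Lm:DG}
There is $\nu_o>0$, depending only on the data and $\kappa$, with the following
property. Let $0<h\le M$ and $2h^{2-p}\le\bar t\le\Theta$. If
\[
\big|[v(\cdot,t)<h]\cap K_{1+\kappa}\big|\le\nu_o
\qquad\text{for }\ \bar t-2h^{2-p}<t<\bar t,
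\]
then $v\ge\frac12h$ in $K_{2\kappa}\times(\bar t-h^{2-p},\bar t)$.
\end{lemma}
\begin{proof}
Replacing $\lambda$ by $h\lambda$ and moving $t_*$, we reduce to $h=1$ and
$\bar t=2$. For $j\ge0$ let
\begin{gather*}
k_j=\tfrac12+2^{-j-1},\qquad r_j=2\kappa+(1-\kappa)2^{-j},\qquad \tau_j=1-2^{-j},\\
P_j=K_{r_j}\times(\tau_j,2),\qquad Y_j=\big|[v<k_j]\cap P_j\big|.
\end{gather*}
Write \eqref{Eq:Cacc} for $f=(k_j-v)_+\le1$, with a cutoff function between
$K_{r_{j+1}}$ and $K_{r_j}$. Integrating in time, and averaging over the initial
time in $(\tau_j,\tau_{j+1})$, we get
\[
\sup_{\tau_{j+1}<t<2}\int_{K_{r_{j+1}}}f^2\,dx
+\iint_{P_{j+1}}(f+|Df|)^p\,dxdt\le C2^{pj}Y_j.
\]
Since $f\ge2^{-j-2}$ on $[v<k_{j+1}]$, inequality \eqref{Eq:Sob} with $m=2$ gives
$Y_{j+1}\le b^{j+1}Y_j^{1+p/N}$, where $b>1$ depends on the data and $\kappa$. Take
$2\nu_o=b^{-N/p-N^2/p^2}$. Then $Y_0\le2\nu_o$, and by induction
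$Y_j\le2\nu_ob^{-jN/p}\to0$.
\end{proof}

\section{Auxiliary Lemmas}\label{S:aux}
The first lemma converts capacity into measure.

\begin{lemma}\label{Lm:measure}
There are $\nu\in(0,1)$ and $\Lambda>1$, depending only on the data, such that
$Ma(\rho)\ge\Lambda$ implies
\[
\big|[v\ge1]\cap\big(K_{7/4}\times(t,t+2)\big)\big|\ge\nu
\qquad\text{for }\ 0\le t\le\Theta-2.
\]
\end{lemma}
\begin{proof}
By a translation in time, we may take $t=0$. For $k\ge1$ and $1\le r\le2$, put
\begin{gather*}
U_r=K_r\times(0,r),\qquad v_k=\min\{v,k\},\qquad G_k=1+v_k+|Dv_k|,\\
F(k,r)=\iint_{U_r}G_k^{p-1}\,dxdt.
\end{gather*}
Note that $F$ is non-decreasing in both variables. Let $Z=[v\ge1]\cap U_{7/4}$. It
suffices to find $\nu$ such that $|Z|<\nu$ implies $Ma(\rho)\le C$. No constant in
this proof involves $\kappa$.

\smallskip\noindent{\it Step 1. The energy below the level $2k$.}
Let $1\le k\le M$ and $1\le r<r'\le2$. Set $d=r'-r$ and $X=d^{-p}F(k,r')$. We claim
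that
\begin{equation}\label{Eq:2k}
\sup_{0<t<r}\int_{K_r}v_{2k}\,dx+\frac1k\iint_{U_r}G_{2k}^p\,dxdt\le CX.
\end{equation}
In \eqref{Eq:energy} take $\phi(z)=(\min\{2k,M\}-z)_+$ and $\Phi(0)=0$, so that
\[
\tfrac12kv_{2k}\le\Phi(v)\le2kv_{2k}\le4kG_k^{p-1}.
\]
Let $\z=1$ on $K_r$, $\z=0$ outside $K_{r'}$, and $|D\z|\le1/d$. The last term of
\eqref{Eq:energy} is bounded by the integral of
$Ck|Dv_{2k}|^{p-1}\z^{p-1}/d$. On $[v<k]$ this quantity is at most
$CkG_k^{p-1}/d$. On $[v\ge k]$, by Young's inequality, it is at most
$\frac12C_o|Dv_{2k}|^p\z^p+Ck^p/d^p$, and there $k^p\le kG_k^{p-1}$. Therefore
\[
\frac d{dt}\int\Phi(v)\z^p\,dx\ge\frac{C_o}2\int|Dv_{2k}|^p\z^p\,dx
-\frac{Ck}{d^p}\int_{K_{r'}}G_k^{p-1}\,dx.
\]
Integrate from $t\in(0,r)$ to $t'\in(r,r')$, and average over $t'$. This gives
\[
k\sup_{0<t<r}\int_{K_r}v_{2k}\,dx+\iint_{U_r}|Dv_{2k}|^p\,dxdt\le CkX.
\]
Since also $(1+v_{2k})^p\le CkG_k^{p-1}$, the claim follows.

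\smallskip\noindent{\it Step 2. Doubling the level.}
By \eqref{Eq:2k}, and \eqref{Eq:Sob} with $f=v_{2k}$ and $m=1$,
\[
\big|[v\ge k]\cap U_r\big|\le Ck^{-p-\frac pN}\cdot kX\cdot X^{\frac pN}.
\]
On $[v<k]$ we have $G_{2k}=G_k$. On $[v\ge k]$ we use H\"older's inequality and
\eqref{Eq:2k}. The result is
\begin{equation}\label{Eq:double}
\begin{aligned}
F(2k,r)&\le F(k,r')+C(kX)^{1-\frac1p}\big|[v\ge k]\cap U_r\big|^{\frac1p}\\
&\le F(k,r')+Ck^{-\frac1N}\big[d^{-p}F(k,r')\big]^{1+\frac1N}.
\end{aligned}
\end{equation}
For $j\ge12$ let $r_j=\frac53+\frac1j\le\frac74$ and $F_j=F(2^j,r_j)$. As long as
$2^j\le M$, inequality \eqref{Eq:double} yields
\begin{equation}\label{Eq:rec}
F_{j+1}\le F_j+e_jF_j^{1+\frac1N},\qquad e_j=Cj^{4p}2^{-\frac jN}.
\end{equation}

\smallskip\noindent{\it Step 3. Summing over the levels.}
For $1\le k\le M$, estimate \eqref{Eq:Cacc} gives
$\iint_{U_{7/4}}G_k^p\,dxdt\le Ck^p$, because $k^2\le k^p$. Since $G_k=G_1$ in
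$U_{7/4}\setminus Z$, H\"older's inequality shows that
\[
F(k,\tfrac74)\le H\big(1+k^{p-1}|Z|^{\frac1p}\big),
\]
with $H$ depending only on the data. The series $\sum e_j$ converges, so we can fix
$J\ge12$, and then $\nu$, by requiring
\[
(3H)^{1+\frac1N}\sum_{j\ge J}e_j\le H,\qquad \nu=2^{-Jp(p-1)}.
\]
Suppose that $|Z|<\nu$. If $M<2^J$, then $Ma(\rho)\le2^J$ and we are done. Otherwise
$F_J\le2H$. By \eqref{Eq:rec} and induction, $F_j\le3H$ for all $j\ge J$ up to and
including the first one with $2^j>M$. Hence $F(M,\frac53)\le3H$. Now
Lemma~\ref{Lm:cap}, and \eqref{Eq:2k} with $k=M$, $r=\frac32$, $r'=\frac53$, give
\[
M^p[a(\rho)]^{p-1}\le C\iint_{U_{3/2}}(v+|Dv|)^p\,dxdt\le CM,
\]
that is, $Ma(\rho)\le C$.
\end{proof}

The second lemma converts measure into a pointwise bound.

\begin{lemma}\label{Lm:lower}
There are $\eta\in(0,1)$ and $\Theta_o>0$, depending only on the data and $\kappa$,
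such that $Ma(\rho)\ge\Lambda$ implies $v\ge\eta$ in
$K_{2\kappa}\times(\Theta_o,\Theta)$.
\end{lemma}
\begin{proof}
Note that $M>1$. Let $m(t)=|[v(\cdot,t)\ge1]\cap K_{7/4}|$. By
Lemma~\ref{Lm:measure},
\begin{equation}\label{Eq:m}
\int_{t'}^tm(s)\,ds\ge\nu\Big(\frac{t-t'}2-1\Big)
\qquad\text{for }\ 0\le t'\le t\le\Theta.
\end{equation}
For $h\in(0,1)$ to be chosen, define on $[0,\infty)$
\begin{gather*}
\phi(z)=\big[(z+h)^{1-p}-(1+h)^{1-p}\big]_+,\\
\Psi(z)=\int_z^\infty\phi(s)\,ds,\qquad L(z)=\Big[\ln\frac{1+h}{z+h}\Big]_+.
\end{gather*}
Both $\Psi$ and $L$ vanish for $z\ge1$, and $\Psi'/L'=(z+h)\phi(z)$ decreases on
$(0,1)$. Hence $\Psi/L$ decreases there too, and so $L\ge\frac{L(0)}{\Psi(0)}\Psi$.

Let $\z$ be the cutoff function that equals $1$ on $K_{1+\kappa}$ and is an affine
function of $\max_i|x_i|$ in $K_2\setminus K_{1+\kappa}$. Set
$y(t)=\int\Psi(v)\z^pdx$. We have
\[
|\phi'(v)||Dv|^p=(p-1)|DL(v)|^p,\qquad \phi(v)|Dv|^{p-1}\le|DL(v)|^{p-1}.
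\]
Thus \eqref{Eq:energy} with $\Phi=-\Psi$, and Young's inequality, give
\[
y'+\int|DL(v)|\z^p\,dx\le C.
\]
The super-level sets of $\z^p$ are cubes $K_r$ with $\frac74\le r\le2$, and in each
of them $L(v)$ vanishes on a set of measure at least $m(t)$. Applying
\eqref{Eq:Poin} on these cubes, and integrating over the levels of $\z^p$, we find
\[
m(t)\frac{L(0)}{\Psi(0)}\,y(t)\le m(t)\int L(v)\z^p\,dx\le C\int|DL(v)|\z^p\,dx.
\]
We have arrived at the linear inequality
\begin{equation}\label{Eq:ode}
y'+\beta m(t)y\le C,\qquad \beta=\frac{L(0)}{C\Psi(0)},
\end{equation}
with constants $C$ independent of $h$. As $h\to0$,
\[
L(0)\sim\ln\frac1h,\qquad \Psi(0)\sim\frac{h^{2-p}}{p-2},\qquad
\Psi(h)\sim\frac{(2h)^{2-p}}{p-2}.
\]
For small $h$ we therefore have $\beta\le1$ and $\Psi(0)\le C\Psi(h)$. Integrate
\eqref{Eq:ode}, using \eqref{Eq:m} and $y(0)\le C\Psi(0)$, to get
$y(t)\le C\Psi(0)e^{-\beta\nu t/2}+C/\beta$. Consequently,
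\[
\big|[v(\cdot,t)<h]\cap K_{1+\kappa}\big|\le\frac{y(t)}{\Psi(h)}
\le Ce^{-\beta\nu t/2}+\frac C{L(0)}.
\]
Fix $h$ so small that the last term is at most $\frac12\nu_o$. Then fix $\Theta_1>0$
so that the exponential term is at most $\frac12\nu_o$ for $t\ge\Theta_1$.
Lemma~\ref{Lm:DG} gives the conclusion, with $\eta=\frac12h$ and
$\Theta_o=\Theta_1+2h^{2-p}$.
\end{proof}

\section{Proof of Theorem~\ref{Thm:main}}\label{S:proof}
\subsection{The First Step}\label{S:first}
Set $\gamma=\eta/\Lambda\in(0,1)$ and $C_*=\Theta_o\Lambda^{p-2}$. We claim that, if
$w\le\mu$ in $K_{2\rho}\times(t_*,t_o]$, then for every $\sigma>0$
\begin{equation}\label{Eq:step}
w\le\big(1-\gamma a(\rho)\big)\mu+\sigma
\qquad\text{in }\ K_{2\kappa\rho}\times(t_*+C_*\sigma^{2-p}\rho^p,t_o].
\end{equation}
If $\mu a(\rho)\le\sigma$, the right-hand side is at least $\mu$, and the claim is
trivial. Otherwise choose $\lambda=\mu a(\rho)/\Lambda$ in \eqref{Eq:v}, so that
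$Ma(\rho)=\Lambda$. By Lemma~\ref{Lm:lower},
$w\le\mu-\eta\lambda=(1-\gamma a(\rho))\mu$ in $K_{2\kappa\rho}$ after the time
$t_*+\Theta_o\lambda^{2-p}\rho^p$. Since $\lambda>\sigma/\Lambda$, this proves
\eqref{Eq:step}.

\subsection{The Induction}
Let $R>0$ and $0\le t_*<t_*+\tau<t_o$ be arbitrary. Put $Q=K_{2R}\times(t_*,t_o]$,
and suppose that $u$ is bounded in $Q\cap E_T$. Take
\[
\ell=\sup_{Q\cap S_T}g,\qquad w=(u-\ell)_+,\qquad \mu_0=\sup_Qw,\qquad s_0=t_*.
\]
Define $\sigma$ by $C_*\sigma^{2-p}R^p=(1-\kappa^2)\tau$, and for $j\ge0$ let
\begin{gather*}
\rho_j=\kappa^jR,\qquad \sigma_j=\kappa^j\sigma,\\
s_{j+1}=s_j+C_*\sigma_j^{2-p}\rho_j^p,\qquad
\mu_{j+1}=\big(1-\gamma a(\rho_j)\big)\mu_j+\sigma_j.
\end{gather*}
Then $s_{j+1}-s_j=(1-\kappa^2)\kappa^{2j}\tau$, so $s_j<t_*+\tau$ for all $j$.
Repeated use of \eqref{Eq:step} shows that, in $K_{2\rho_n}\times(s_n,t_o]$,
\[
w\le\mu_n\le\mu_0\exp\Big\{-\gamma\sum_{j=0}^{n-1}a(\rho_j)\Big\}
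+\frac\sigma{1-\kappa}.
\]
Given $0<\rho\le\kappa R$, pick $n\ge1$ with $\rho_{n+1}<\rho\le\rho_n$. As
$\kappa^2>\frac12$, the intervals $[\frac12\rho_j,\rho_j]$ with $0\le j<n$ cover
$[\rho,R]$. By the definition of $a$, the exponential above is therefore at most
\[
q=\exp\left\{-\gamma\int_\rho^R[\delta(s)]^{\frac1{p-1}}\frac{ds}s\right\}.
\]
Let $Q'=K_{2\rho}\times(t_*+\tau,t_o]$. It follows that
\[
\sup_{Q'\cap E_T}u\le q\sup_{Q\cap E_T}u+(1-q)\sup_{Q\cap S_T}g
+C\Big(\frac{R^p}\tau\Big)^{\frac1{p-2}}.
\]
Indeed, if $\mu_0>0$ this restates the bound on $w$, and if $\mu_0=0$ it holds
because $\sup_{Q\cap E_T}u\le\ell$. The function $-u$ solves a problem of the same
type, with datum $-g$. Adding the two resulting inequalities, we obtain
\begin{equation}\label{Eq:general}
\osc_{Q'\cap E_T}u\le q\osc_{Q\cap E_T}u+(1-q)\osc_{Q\cap S_T}g
+C\Big(\frac{R^p}\tau\Big)^{\frac1{p-2}}.
\end{equation}

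We now deduce the theorem, taking $\bar\gamma\ge1$. We may assume that
$\omega_o<\infty$. The left-hand side of \eqref{Eq:main} never exceeds $\omega_o$.
This settles the case $\omega_o<R_o^{\eps/(p-2)}$. It also settles the range
$\kappa R_o<\rho<R_o$, where the exponential is at least $\kappa$. In the remaining
case, apply \eqref{Eq:general} with $R=R_o$, $Q=Q_{R_o}$ and $\tau=R_o^{p-\eps}$.
The height of $Q_{R_o}$ is at least $3\tau$, while $\omega_o^{2-p}\rho^p\le\tau$.
Hence $Q_\rho(\omega_o)\subset Q'$, and \eqref{Eq:main} follows.

The variant with $K_{3R_o}$ in Remark~\ref{Rmk:statement} is obtained in the same
way, with $R=\frac32R_o$ and $\kappa=\frac34$. \qed

\section{Two Examples}\label{S:examples}
In both examples $x_o=0$, and the complement of $E$ contains a fixed cone with
vertex at the origin. Thus $\delta(s)\ge\delta_o>0$ for all $s$, and the origin is a
Wiener point. We fix $\eps$ and $\gamma_*$, and take $t_o=T$ so large that
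$Q_{R_o}\subset[t>1]$.

\medskip\noindent{\it The value $\kappa=1$ is not allowed.}
Let $N=2$, $R_o=\frac12$, and
\begin{gather*}
\A(\xi)=\big(|\xi_1|^{p-2}\xi_1,|\xi_2|^{p-2}\xi_2\big),\\
P(x)=1-(1-x_1)(1-x_2),\qquad E=K_2\cap[P>0].
\end{gather*}
For every $n>0$, the function $u=g=nP$ is a stationary solution. It vanishes on
$Q_{R_o}\cap S_T$, and $\omega_o=n$. For $\rho<\frac12$, its oscillation over
$K_{2\rho}\cap E$ is $n[1-(1-2\rho)^2]$. If \eqref{Eq:main} held for all
$\rho<R_o$, then dividing by $n$ and letting $n\to\infty$ would give
\[
1-(1-2\rho)^2\le(2\rho)^\alpha,\qquad \alpha=\gamma\delta_o^{\frac1{p-1}}>0.
\]
This is false for $\rho$ close to $\frac12$.

\medskip\noindent{\it The intersection with $Q_{R_o}$ cannot be omitted.}
Let $N=1$, $R_o=1$ and $\A(\xi)=|\xi|^{p-2}\xi$. Let $V\ge0$ minimize
$\int_0^1\big(\frac1p|V'|^p-\frac1{2(p-2)}V^2\big)dx$ in $W^{1,p}_o(0,1)$. Then
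$V\not\equiv0$ and $(|V'|^{p-2}V')'=-V/(p-2)$. For $b,\tau>0$, the function
\[
u=g=b^{\frac p{p-2}}(t+\tau)^{-\frac1{p-2}}V(x/b)
\]
is a solution with $E=(0,b)$, and it vanishes on $S_T$. Moreover,
$\omega_o\le Cb^{p/(p-2)}$ uniformly in $\tau$. Given $\rho\in(0,1)$, we can
therefore fix $b$ so small that $Q_\rho(\omega_o)\supset E_T$ for every $\tau$. As
$\tau\to0$, the oscillation of $u$ over $E_T$ tends to infinity, whereas the
right-hand side of \eqref{Eq:main} stays bounded.

\begin{thebibliography}{99}
\bibitem{AP} B. Avelin and M. Parviainen, Wiener's criterion and resolutivity for
the $p$-parabolic equation, {\it preprint, arXiv:2610.26466, (2026).}
\bibitem{BG} L. Boccardo and T. Gallou\"et, Non-linear elliptic and parabolic
equations involving measure data, {\it J. Funct. Anal., 87, (1989), 149--169.}
\bibitem{CHS} S. Ciani, E. Henriques and I.I. Skrypnik, Fine boundary continuity
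for degenerate double-phase diffusion, {\it Potential Anal., (2025),
doi:10.1007/s11118-025-10198-0.}
\bibitem{DB} E. DiBenedetto, {\it Degenerate Parabolic Equations}, Universitext,
Springer-Verlag, New York, 1993.
\bibitem{GZ} R. Gariepy and W.P. Ziemer, A regularity condition at the boundary for
solutions of quasilinear elliptic equations, {\it Arch. Rational Mech. Anal., 67,
(1977), 25--39.}
\bibitem{GL} U. Gianazza and N. Liao, A boundary estimate for degenerate parabolic
diffusion equations, {\it arXiv:1807.06387, (2018).} Statements and numbering are
quoted from the arXiv text.
\bibitem{GLL} U. Gianazza, N. Liao and T. Lukkari, A boundary estimate for singular
parabolic diffusion equations, {\it Nonlinear Differ. Equ. Appl., 25:33, (2018).}
\bibitem{GSV} U. Gianazza, M. Surnachev and V. Vespri, On a new proof of H\"older
continuity of solutions of $p$-Laplace type parabolic equations, {\it Adv. Calc.
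Var., 3(3), (2010), 263--278.}
\bibitem{Kuusi} T. Kuusi, Harnack estimates for weak supersolutions to nonlinear
degenerate parabolic equations, {\it Ann. Scuola Norm. Sup. Pisa Cl. Sci. (5),
7(4), (2008), 673--716.}
\bibitem{Mazya} V.G. Maz'ya, The continuity at a boundary point of the solutions of
quasi-linear elliptic equations, {\it Vestnik Leningrad. Univ., 25(13), (1970),
42--55 (in Russian).}
\bibitem{Moser} J. Moser, A Harnack inequality for parabolic differential
equations, {\it Comm. Pure Appl. Math., 17, (1964), 101--134.}
\bibitem{Skrypnik} I.I. Skrypnik, Regularity of a boundary point for degenerate
parabolic equations with measurable coefficients, {\it Ukrainian Math. J., 52(11),
(2000), 1768--1786.}
\bibitem{Ziemer} W.P. Ziemer, Behavior at the boundary of solutions of quasilinear
parabolic equations, {\it J. Differential Equations, 35(3), (1980), 291--305.}
\end{thebibliography}
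\end{document}
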